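\documentclass[11pt,oneside]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ud}{\,{\rm d}}
\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{{\mathbb R^d}}
\newcommand{\Rdz}{{\mathbb R^d_0}}
\newcommand{\Sp}{\mathbb S}
\newcommand{\tp}{\tilde p}
\newcommand{\tP}{\tilde P}
\newcommand{\ve}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\Res}{Res}

\title{Sharp self-similar asymptotics for Hardy operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We expand the heat kernel of the fractional Laplacian with Hardy potential at the origin to all orders, for every coupling constant up to and including the critical one. The coefficients, the first of which is the self-similar solution, are explicit, and the remainder is uniform in relative error. We deduce complete large-time asymptotics of solutions. For attractive potentials we also give a two-sided estimate of the distance between an arbitrary nonnegative solution and the self-similar one.
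\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results and structure of the paper}
Fix a dimension $d\ge1$ and $0<\alpha<2\wedge d$. This paper concerns the heat kernel $\tp$ and the semigroup $\tP_t$ of the Hardy operator
\[
\Delta^{\alpha/2}+\kappa|x|^{-\alpha}\quad\text{on }\Rd .
\]
On spherical harmonics of degree $\ell$, the Mellin symbol of $-\Delta^{\alpha/2}$ is
\begin{equation}\label{e.lam}
\lambda_\ell(s):=2^\alpha\,\frac{\Gamma\big(\frac{\ell+\alpha-s}2\big)\Gamma\big(\frac{\ell+d+s}2\big)}{\Gamma\big(\frac{\ell-s}2\big)\Gamma\big(\frac{\ell+d-\alpha+s}2\big)} .
\end{equation}
Here and below $\ell=0,1,2,\ldots$ if $d\ge2$, and $\ell=0,1$ if $d=1$. Put $s_*:=(\alpha-d)/2$. Then $\kappa^*:=\lambda_0(s_*)$ is the best constant in the Hardy inequality, see Yafaev \cite{Y}. We allow every $\kappa\in(-\infty,\kappa^*]$ and write $\Lambda_\ell:=\lambda_\ell-\kappa$. Let $\sigma_{\ell,0}<\sigma_{\ell,1}<\ldots$ be the zeros of $\Lambda_\ell$ in $[s_*,\infty)$, and let
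\[
\delta:=-\sigma_{0,0}\in\big(-\alpha,\tfrac{d-\alpha}2\big],\qquad h(x):=|x|^{-\delta}.
\]
The numbers $\delta$ and $\kappa$ have the same sign.

Bogdan, Jakubowski, Kim and Pilarczyk \cite[Theorem 1.1]{BJKP} proved for $0\le\kappa\le\kappa^*$ the existence of the self-similar solution
\begin{equation}\label{e.Psi}
\Psi_t(x):=\lim_{y\to0}\frac{\tp(t,x,y)}{h(y)} .
\end{equation}
Their proof gives neither a formula for the limit nor a rate of convergence. We obtain both in terms of the functions
\begin{equation}\label{e.M}
M_\ell(s):=\exp\bigg(-\frac1\alpha\int_0^\infty\frac{\sin(2\pi z/\alpha)\,\log\Lambda_\ell(s_*+i\eta)}{\cos(2\pi z/\alpha)+\cosh(2\pi\eta/\alpha)}\ud\eta\bigg),\qquad z=s+\frac d2,\quad|\re z|<\frac\alpha2,
\end{equation}
which extend meromorphically to $\mathbb C$ (Lemma~\ref{l.M}), and
\begin{equation}\label{e.Phi}
\Phi_\ell(s,r):=\frac1{2\pi i\alpha}\int_{\re w=-d/2}\Gamma\Big(\frac{s+w+d}\alpha\Big)M_\ell(w)\,r^w\ud w,\qquad \re s>-\frac d2,\quad r>0 .
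\end{equation}
By $\Sp$ we denote the unit sphere in $\Rd$ and by $|\Sp|$ its area. Here is our first result.

\begin{theorem}\label{t.1}
For all $\kappa\le\kappa^*$, $t>0$ and $x\ne0$ the limit \eqref{e.Psi} exists, and
\begin{equation}\label{e.form}
\Psi_t(x)=\frac{c_0}{|\Sp|}\,t^{\frac{\delta-d}\alpha}\,\Phi_0\big(-\delta,t^{-1/\alpha}|x|\big),\qquad c_0:=-\Res_{s=-\delta}M_0(s).
\end{equation}
Let $\gamma:=\min\{\alpha,\ \sigma_{1,0}+\delta,\ \sigma_{0,1}+\delta\}$ if $\kappa\neq0$, and $\gamma:=1$ if $\kappa=0$. Then
\begin{equation}\label{e.rate}
\sup_{x\ne0}\bigg|\frac{\tp(t,x,y)}{\Psi_t(x)h(y)}-1\bigg|\le C\big(t^{-1/\alpha}|y|\big)^\gamma,\qquad 0<|y|\le t^{1/\alpha}.
\end{equation}
The opposite inequality, with another constant, holds whenever $t^{-1/\alpha}|y|$ is small enough.
\end{theorem}

For instance, $\gamma=\alpha$ if $\kappa>0$ and $\alpha\le1$, while $\gamma<1$ if $\kappa<0$.

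Theorem~\ref{t.1} describes the beginning of a complete expansion. Let $\Sigma$ be the set of all poles of the functions $M_\ell$ in $\{\re s>-d/2\}$. It is a locally finite subset of $\{\sigma_{\ell,k}+m\alpha:\ell,k,m\ge0\}$, determined exactly by \eqref{e.ord}. Let $x':=x/|x|$, and let $Z_\ell$ be the reproducing kernel of the spherical harmonics of degree $\ell$. For $\sigma\in\Sigma$ and $\theta\ge0$ we put
\begin{align}
E_\sigma(x,y)&:=-\sum_\ell Z_\ell(x',y')\Res_{s=\sigma}\big[M_\ell(s)\Phi_\ell(s,|x|)|y|^s\big],\label{e.E}\\
S_\theta(t,x,y)&:=t^{-d/\alpha}\sum_{\sigma\in\Sigma,\ \sigma\le\theta-\delta}E_\sigma\big(t^{-1/\alpha}x,t^{-1/\alpha}y\big).\notag
\end{align}
Both sums are finite, and $S_0(t,x,y)=\Psi_t(x)h(y)$.

\begin{theorem}\label{t.2}
For all $\kappa\le\kappa^*$ and $\theta\ge0$ there are $\ve,C>0$ such that
\[
|\tp(t,x,y)-S_\theta(t,x,y)|\le C\big(t^{-1/\alpha}|y|\big)^{\theta+\ve}\,\Psi_t(x)h(y),\qquad t>0,\quad x\neq0,\quad 0<|y|\le t^{1/\alpha}.
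\]
\end{theorem}

We turn to large times. As in \cite{BJKP}, let $\|f\|_{q,h}:=\|f/h\|_{L^q(h^2)}$, where $1\le q\le\infty$ and $1/q+1/q'=1$. For $f\in L^1(h)$ we write
\[
u(t,x):=\int_\Rd\tp(t,x,y)f(y)\ud y,\qquad A:=\int_\Rd f(y)h(y)\ud y .
\]
According to \cite[Theorem 1.2]{BJKP}, if $\kappa\ge0$, $q<\infty$ and $f\in L^1(1\vee h)$, then
\begin{equation}\label{e.conv}
\lim_{t\to\infty}t^{\frac{d-2\delta}{\alpha q'}}\|u(t,\cdot)-A\Psi_t\|_{q,h}=0 .
\end{equation}
The next theorem gives the asymptotics to every order.

\begin{theorem}\label{t.3}
Let $\kappa\le\kappa^*$, $1\le q\le\infty$ and $\theta\ge0$. Assume that $\theta-\delta$ is not a multiple pole of any $M_\ell$, which is automatic for $\theta\le\gamma$. If
$\int_\Rd|f(y)|h(y)(1+|y|)^{\theta\vee(2\delta/q')}\ud y<\infty$, then
\[
\lim_{t\to\infty}t^{\frac{d-2\delta}{\alpha q'}+\frac\theta\alpha}\,\Big\|u(t,\cdot)-\int_\Rd S_\theta(t,\cdot,y)f(y)\ud y\Big\|_{q,h}=0 .
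\]
\end{theorem}

The case $\theta=0$ is \eqref{e.conv}. For $\kappa\le0$ it therefore holds for all $f\in L^1(h)$ and all $q\in[1,\infty]$. For $\kappa>0$ our class of data is larger than $L^1(1\vee h)$ if $q<2$, and equal to it if $q=2$. If $q>2$, then it is smaller, and necessarily so: \emph{for $\kappa>0$ and $q>2$, \eqref{e.conv} fails for some $f\in L^1(1\vee h)$}. Thus \cite[Theorem 1.2]{BJKP} needs a correction in this range, see Corollary~\ref{c.false}.

In fact, for $\kappa>0$ we can determine the size of the error for every nonnegative datum and at every time. Let $\gamma_1:=\sigma_{1,0}+\delta$ and $Q_k:=k+[-\frac12,\frac12)^d$ for $k\in\mathbb Z^d$. Define
\begin{gather*}
I_t:=\int_\Rd\Big(1\wedge\frac{|y|^\alpha}t\Big)|f(y)|h(y)\ud y,\qquad
J_t:=t^{-\gamma_1/\alpha}\bigg|\int_{|y|\le t^{1/\alpha}}|y|^{\gamma_1}y'f(y)h(y)\ud y\bigg|,\\
T_t:=\bigg\|\Big(|k|^{2\delta/q'}\int_{t^{1/\alpha}Q_k}|f(y)|h(y)\ud y\Big)_{k\in\mathbb Z^d\setminus\{0\}}\bigg\|_{\ell^q}.
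\end{gather*}

\begin{theorem}\label{t.4}
Let $0<\kappa\le\kappa^*$ and $1\le q\le\infty$. For all nonnegative $f\in L^1(h)$ and all $t>0$,
\begin{equation}\label{e.two}
t^{\frac{d-2\delta}{\alpha q'}}\|u(t,\cdot)-A\Psi_t\|_{q,h}\approx I_t+J_t+T_t ,
\end{equation}
with constants independent of $f$ and $t$. In particular, \eqref{e.conv} holds if and only if $T_t\to0$ as $t\to\infty$. The upper bound in \eqref{e.two} is valid for all $f\in L^1(h)$.
\end{theorem}

The lower bound does not extend to $\kappa<0$, see Remark~\ref{r.neg}.

The paper is organized as follows. Section~\ref{s.p} collects known facts and locates the numbers $\sigma_{\ell,k}$. In Section~\ref{s.f} we diagonalize $\tP_t$. Section~\ref{s.o} contains an exact formula for $\tp$, Theorem~\ref{t.exact}, from which we deduce Theorems~\ref{t.1} and~\ref{t.2}. Theorems~\ref{t.3} and~\ref{t.4} are proved in Section~\ref{s.l}. In Section~\ref{s.m} we compute the moments of $\Psi_t$.

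\subsection{Motivation and methods}
For the classical operator $\Delta+\kappa|x|^{-2}$, self-similar asymptotics go back to V\'azquez and Zuazua \cite{VZ} and Pilarczyk \cite{P}. Higher-order profiles for radial data were recently given by Ordean \cite{O}. For the unperturbed fractional Laplacian, see Ishige, Kawakami and Michihisa \cite{IKM} and V\'azquez \cite{V}. In both settings the kernel is given by classical formulas. For the fractional Hardy operator, the closest result is \cite{BJKP}, which rests on the ergodicity of an Ornstein--Uhlenbeck semigroup. That method was adapted to cones by Bogdan, Knosalla, Le\.zaj and Pilarczyk \cite{BKLP}. Limits at the origin for a wider class of kernels, including repulsive ones, are listed as an open direction by Bogdan, Jakubowski and Merz \cite{BJM}.

Our approach is spectral and starts from the difference equation $M_\ell(s-\alpha)=\Lambda_\ell(s)M_\ell(s)$. Such equations are well known in the theory of self-similar Markov processes, see Patie and Savov \cite{PS}. They were used for spectral representations by Kuznetsov and Kwa\'snicki \cite{KK} and by Patie and Sarkar \cite{PSa}. For $d=3$, $\alpha=1$ and $\kappa<\kappa^*$, Xiong, Yao and Zhang \cite{XYZ} solved an equivalent equation in a strip, with bounds uniform in $\ell$. They obtained a unitary equivalence with $\sqrt{-\Delta}$ and applied it to Strichartz estimates. Section~\ref{s.f} carries out this construction for all $d$, $\alpha$ and $\kappa\le\kappa^*$, and continues it to the whole plane. The interlacing in Lemma~\ref{l.sig} is familiar from meromorphic L\'evy processes \cite{KKP}, and reading off asymptotics from poles of a Mellin transform is the method of Kondrat'ev \cite{K}.

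The main new step is in Section~\ref{s.o}. The double Mellin transform of $\tp$ factorizes, and $M_\ell(s)$ decays in $\ell$ and $\im s$ the faster, the larger $\re s$ is. Moving one contour far to the right therefore makes the sum over $\ell$ absolutely convergent. The other contour is then free to produce the exact weight in $x$.

\subsection{General conventions}
We write $F\lesssim G$ if $F\le CG$, and $F\approx G$ if $F\lesssim G\lesssim F$. Constants may depend on $d,\alpha,\kappa$ and on the auxiliary parameters $q,\theta,N$, but never on $\ell$. We let $\Rdz:=\Rd\setminus\{0\}$, $\jb x:=1+|x|$, $\delta_+:=\delta\vee0$ and $L^q(g):=L^q(\Rd,g\ud x)$. The symbol $\int_{(c)}$ denotes the integral over the upward line with real part $c$. We call $\kappa=\kappa^*$, $\ell=0$ the \emph{critical case}.

\section{Preliminaries}\label{s.p}

\subsection{The heat kernel}
By $\tP_t$ we mean the semigroup on $L^2(\Rd)$ associated with the closure of
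\[
\mathcal E[f]:=\int_\Rd|(-\Delta)^{\alpha/4}f|^2\ud x-\kappa\int_\Rd|f|^2|x|^{-\alpha}\ud x,\qquad f\in C_c^\infty(\Rdz).
\]
It coincides with the Feynman--Kac semigroup studied by Bogdan, Grzywny, Jakubowski and Pilarczyk \cite{BGJP} for $\kappa\ge0$ and by Jakubowski and Wang \cite{JW} for $\kappa<0$. For this identification see \cite[Theorem 5.4]{BGJP}, \cite[Section 3]{JW} and the summary in \cite{Me}. We use the following results of \cite{BGJP,JW}, see also \cite{CKSV}. The kernel $\tp(t,x,y)$ is symmetric and continuous for $x,y\in\Rdz$, and
\begin{gather}
\tp(t,x,y)=t^{-d/\alpha}\tp(1,t^{-1/\alpha}x,t^{-1/\alpha}y),\label{e.sc}\\
\rho(x,y):=\frac{\tp(1,x,y)}{h(x)h(y)}\approx\jb x^\delta\jb y^\delta\jb{x-y}^{-d-\alpha},\label{e.hk}\\
\tP_th=h,\quad\text{hence}\quad\int_\Rd\rho(x,y)h^2(x)\ud x=1 .\label{e.inv}
\end{gather}
Let $P_t$ be the semigroup of $\Delta^{\alpha/2}$ and $V(x):=\kappa|x|^{-\alpha}$. For $\kappa\ge0$ we have Duhamel's formula
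\begin{equation}\label{e.duh}
\tP_tg=P_tg+\int_0^t\tP_s(VP_{t-s}g)\ud s,\qquad g\ge0 .
\end{equation}
Finally, by \cite[Lemma 3.3]{BGJP} and \cite[Lemma 2.3]{JW}, for $s_*\le\beta<\alpha$ and $x\neq0$,
\begin{equation}\label{e.pow}
P_t|\cdot|^\beta(x)=|x|^\beta-\lambda_0(\beta)\int_0^tP_s|\cdot|^{\beta-\alpha}(x)\ud s .
\end{equation}

\subsection{Spherical harmonics and Mellin transform}
We fix a real orthonormal basis of $L^2(\Sp)$ consisting of spherical harmonics. For an element $Y$ of the basis, $gY$ denotes the function $g(|x|)Y(x')$. The kernel $Z_\ell(x',y')$ is the sum of $Y(x')Y(y')$ over the elements of degree $\ell$. Thus $Z_0=1/|\Sp|$, $Z_1(x',y')=d\,x'\cdot y'/|\Sp|$ and $|Z_\ell|\lesssim(1+\ell)^d$.

For $g$ on $(0,\infty)$ we let $\hat g(s):=\int_0^\infty g(r)r^{-s-1}\ud r$. The inversion and Plancherel formulas read
\[
g(r)=\frac1{2\pi i}\int_{(c)}\hat g(s)r^s\ud s,\qquad\int_0^\infty|g(r)|^2r^{-2c-1}\ud r=\frac1{2\pi}\int_\R|\hat g(c+i\eta)|^2\ud\eta .
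\]
If $g\in C_c^\infty(0,\infty)$, then $\hat g$ is entire and rapidly decreasing in vertical strips. Moreover, by \cite{Y},
\begin{equation}\label{e.yaf}
\mathcal E[gY]=\frac1{2\pi}\int_\R\Lambda_\ell(s_*+i\eta)\,|\hat g(s_*+i\eta)|^2\ud\eta ,
\end{equation}
where $\ell$ is the degree of $Y$, and different elements of the basis give $\mathcal E$-orthogonal functions.

\subsection{The exponents}

\begin{lemma}\label{l.sig}
{\rm(i)} In $\{\re s\ge s_*\}$ the poles of $\Lambda_\ell$ are $\ell+\alpha+2k$, $k\ge0$, and they are simple. The zeros there are real and satisfy
\[
s_*\le\sigma_{\ell,0}<\ell+\alpha<\sigma_{\ell,1}<\ell+\alpha+2<\sigma_{\ell,2}<\ldots
\]
The function $\lambda_\ell$ decreases on every subinterval of $[s_*,\infty)$ free of poles. All these zeros are simple and $\Lambda_\ell>0$ on $s_*+i\R$, except that in the critical case there is a double zero at $\sigma_{0,0}=s_*$.

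{\rm(ii)} We have $\sigma_{\ell+1,0}>\sigma_{\ell,0}$, and $\sigma_{\ell+1,0}-\sigma_{\ell,0}-1$ has the sign of $\kappa$.

{\rm(iii)} For every $K$ there is $C_K$ such that $|\Lambda_\ell(s)|\approx(\ell+|\im s|)^\alpha$ if $|\re s|\le K$ and $\ell+|\im s|\ge C_K$. In particular, $\sigma_{\ell,0}\to\infty$ as $\ell\to\infty$.
\end{lemma}

\begin{proof}
Let $\zeta=s-s_*$, $a_k=\ell-s_*+2k$ and $b_k=a_k+\alpha$, so that $0<a_0<b_0<a_1<b_1<\ldots$. We first check that
\begin{equation}\label{e.mon}
\lambda_{\ell+1}(s)>\lambda_\ell(s),\qquad s_*\le s<\ell+\alpha .
\end{equation}
Treat $\ell$ as a real variable. The series for $\Gamma'/\Gamma$ gives
\[
\partial_\ell\log|\lambda_\ell(s)|=\sum_{k\ge0}\big(g(a_k)-g(b_k)\big),\qquad g(v):=\frac1{v-\zeta}+\frac1{v+\zeta},
\]
and $g$ decreases to $0$ on $(\zeta,\infty)$. If $0\le\zeta<a_0$, then the sum and $\lambda_\ell(s)$ are both positive. If $a_0<\zeta<b_0$, then $\lambda_\ell(s)<0$, and the sum equals $g(a_0)-\sum_k(g(b_k)-g(a_{k+1}))<0$. In both cases $\partial_\ell\lambda_\ell(s)>0$, which proves \eqref{e.mon}.

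By Euler's product for the Gamma function, $\lambda_\ell(s)=\phi(\zeta^2)$, where
\[
\phi(\tau)=\lambda_\ell(s_*)\prod_{k\ge0}\frac{1-\tau/a_k^2}{1-\tau/b_k^2}.
\]
If $\im\tau>0$, then the argument of the $k$-th factor is minus the angle at which $[a_k^2,b_k^2]$ is seen from $\tau$. The intervals are disjoint, so $\im\phi(\tau)<0$. Hence $\phi$ takes real values only on $\R$, and $\phi'<0$ at all real regular points. Thus $\phi$ decreases to $-\infty$ on $(-\infty,b_0^2)$, and from $+\infty$ to $-\infty$ on each $(b_k^2,b_{k+1}^2)$. By \eqref{e.mon}, $\phi(0)\ge\kappa^*\ge\kappa$, and $\phi(0)=\kappa$ only in the critical case. This proves (i).

Part (ii) follows from (i), \eqref{e.mon} and the identity
\[
\lambda_{\ell+1}(s+1)=\frac{\ell+d+s}{\ell+d-\alpha+s}\,\lambda_\ell(s),
\]
used at $s=\sigma_{\ell,0}$. Part (iii) holds because $\Gamma(v+\alpha/2)/\Gamma(v)\sim v^{\alpha/2}$ as $|v|\to\infty$ with $\re v$ bounded below.
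\end{proof}

\section{Spectral analysis of $\tP_t$}\label{s.f}

\subsection{The multiplier}

\begin{lemma}\label{l.M}
The function $M_\ell$ extends meromorphically to $\mathbb C$, and
\begin{gather}
M_\ell(s)M_\ell(-d-s)=1,\qquad M_\ell(\bar s)=\overline{M_\ell(s)},\qquad M_\ell(s-\alpha)=\Lambda_\ell(s)M_\ell(s),\label{e.fe}\\
|M_\ell(-d/2+i\eta)|=1,\qquad|M_\ell(s_*-\alpha+i\eta)|^2=\Lambda_\ell(s_*+i\eta),\qquad\eta\in\R .\label{e.mod}
\end{gather}
If $\re s\ge-d/2$, then the order of the pole of $M_\ell$ at $s$, with zeros counted negatively, is
\begin{equation}\label{e.ord}
n_\ell(s)=\#\{k,m\ge0:s=\sigma_{\ell,k}+m\alpha\}-\#\{k,m\ge0:s=\ell+\alpha+2k+m\alpha\},
\end{equation}
where pairs of integers $(k,m)$ are counted. For every $K$ there is $C_K$ such that
\begin{equation}\label{e.gr}
|M_\ell(s)|\approx(1+\ell+|\im s|)^{-\re s-d/2}\qquad\text{if }|\re s|\le K,\quad\ell+|\im s|\ge C_K .
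\end{equation}
\end{lemma}

\begin{proof}
Let $\omega(\eta)=\log\Lambda_\ell(s_*+i\eta)$, a real even function, and let $\Pi=\{s_*-\alpha<\re s<s_*\}$. Formula \eqref{e.M} defines a holomorphic function without zeros on $\Pi$, and the first two identities in \eqref{e.fe} hold there. Write $z=s+d/2=x+i\xi$. We use the identity
\[
\tan(a+ib)+\tan(a-ib)=\frac{2\sin2a}{\cos2a+\cosh2b},
\]
first with complex and then with real $a$, and obtain
\[
\log|M_\ell(s)|=-\int_\R k_x(\xi-\eta)\omega(\eta)\ud\eta,\qquad k_x(\eta):=\frac1{2\alpha}\,\frac{\sin(2\pi x/\alpha)}{\cos(2\pi x/\alpha)+\cosh(2\pi\eta/\alpha)} .
\]
The function $2k_x$ is the difference of the Poisson kernels of the right and the left edge of $\Pi$. So $\log|M_\ell|$ is the Poisson integral of the data $-\omega/2$ on the right edge and $\omega/2$ on the left edge. This gives \eqref{e.mod}, the second identity being understood for now as a boundary limit.

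We have $\int k_x=x/\alpha$ and $\int(1+|\eta|)|k_x(\eta)|\ud\eta\lesssim1$. Outside the critical case, Lemma~\ref{l.sig} yields $\omega(\eta)=\alpha\log(1+\ell+|\eta|)+O(1)$ uniformly in $\ell$ and $\eta$. The logarithm here is $1$-Lipschitz in $\eta$, so
\begin{equation}\label{e.strip}
|M_\ell(s)|\approx(1+\ell+|\xi|)^{-x},\qquad s\in\Pi .
\end{equation}
In the critical case $\omega$ contains the additional term $2\log|i\eta/(\alpha+i\eta)|$. Its contribution to the Poisson integral is $\log|(z+\alpha/2)/(z-\alpha/2)|$, as we see by letting $\ve\downarrow0$ in the Poisson formula for the bounded harmonic function $\log|(z+\alpha/2+\ve)/(z-\alpha/2-\ve)|$. Hence, in the critical case,
\begin{equation}\label{e.stripc}
|M_0(s)|\approx\frac{|s-s_*+\alpha|}{|s-s_*|}\,(1+|\xi|)^{-x},\qquad s\in\Pi .
\end{equation}

Consider a point of the right edge at which $\Lambda_\ell>0$. Near it, the real part of $\log M_\ell+\frac12\log\Lambda_\ell$ vanishes on the edge. By Schwarz reflection, $M_\ell$ extends holomorphically across the edge. By symmetry the same is true at the left edge. For $s$ on the right edge we have $s-\alpha=-d-\bar s$, so
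\[
M_\ell(s-\alpha)=1/\overline{M_\ell(s)}=M_\ell(s)|M_\ell(s)|^{-2}=\Lambda_\ell(s)M_\ell(s).
\]
This equation continues $M_\ell$ meromorphically to $\mathbb C$, in the critical case at first to $\mathbb C\setminus(s_*+\alpha\mathbb Z)$. In that case \eqref{e.stripc} and the equation give $|M_0(s)|\approx|s-s_*|^{-1}$ on both sides of the edge near $s_*$. So $s_*$ is a simple pole, and $M_0$ is meromorphic on $\mathbb C$ as well.

Given $s$ with $\re s\ge-d/2$, choose $n\ge0$ such that $s_*-\alpha<\re s-n\alpha\le s_*$. Then
\[
M_\ell(s)=M_\ell(s-n\alpha)\prod_{m=0}^{n-1}\Lambda_\ell(s-m\alpha)^{-1},
\]
and \eqref{e.ord} follows from Lemma~\ref{l.sig}(i). Finally, \eqref{e.gr} follows from \eqref{e.strip}, \eqref{e.stripc}, Lemma~\ref{l.sig}(iii) and finitely many applications of the difference equation.
\end{proof}

By \eqref{e.ord} and the first identity in \eqref{e.fe}, all poles of $M_\ell$ are real, and
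\begin{equation}\label{e.hol}
M_\ell\text{ is holomorphic for }-d-\ell-\alpha<\re s<\sigma_{\ell,0}.
\end{equation}
It has a simple pole at $\sigma_{\ell,0}$ and at most a simple pole at $-d-\ell-\alpha$. In view of Lemma~\ref{l.sig}, the set $\Sigma$ is locally finite, and each of its points is a pole of only finitely many $M_\ell$. Its least element is $-\delta$, which is a pole of $M_0$ only.

\subsection{Diagonalization}
On $L^2((0,\infty),r^{d-1}\ud r)$ we define $U_\ell$ by
\[
\widehat{U_\ell g}(w):=M_\ell(w)\hat g(-d-w),\qquad\re w=-d/2 .
\]
By Lemma~\ref{l.M}, $U_\ell$ is unitary, preserves real functions and satisfies $U_\ell^2=I$. The formula $U(gY):=(U_\ell g)Y$, for $Y$ of degree $\ell$, defines a unitary involution $U$ of $L^2(\Rd)$. If $g\in C_c^\infty(0,\infty)$, then by \eqref{e.gr} and \eqref{e.hol} we may shift the contour:
\begin{equation}\label{e.U}
U_\ell g(r)=\frac1{2\pi i}\int_{(c)}M_\ell(w)\hat g(-d-w)r^w\ud w,\qquad s_*-\alpha\le c<s_* .
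\end{equation}

\begin{proposition}\label{p.diag}
For $f\in L^2(\Rd)$ and $t>0$ we have $\tP_tf=U\big(e^{-t|\cdot|^\alpha}Uf\big)$.
\end{proposition}

\begin{proof}
Let $\mathcal C$ be the span of the functions $gY$ with $g\in C_c^\infty(0,\infty)$. Every element of $C_c^\infty(\Rdz)$ is the limit in $H^1(\Rd)$ of its partial sums in spherical harmonics. By the Hardy inequality, $\mathcal C$ is thus a form core. Plancherel's formula for \eqref{e.U} with $c=s_*-\alpha$, together with \eqref{e.mod} and \eqref{e.yaf}, gives
\begin{equation}\label{e.iso}
\int_0^\infty r^\alpha|U_\ell g(r)|^2r^{d-1}\ud r=\mathcal E[gY].
\end{equation}
So $\mathcal E[f]=\int|x|^\alpha|Uf|^2\ud x$ on $\mathcal C$. It remains to show that $U_\ell(C_c^\infty)$ is dense in the space $\mathcal V:=L^2((0,\infty),(1+r^\alpha)r^{d-1}\ud r)$.

The functional $\varphi\mapsto\hat\varphi(s_*-\alpha)=\int\varphi(r)r^{(d+\alpha)/2-1}\ud r$ on $C_c^\infty(0,\infty)$ is unbounded in the norm of $\mathcal V$, because $\int_0^\infty r^{\alpha-1}(1+r^\alpha)^{-1}\ud r=\infty$. Hence its kernel is dense in $\mathcal V$. Take $\varphi$ in the kernel and let $g=U_\ell\varphi$. The function $\hat g(s)=M_\ell(s)\hat\varphi(-d-s)$ is holomorphic and rapidly decreasing in a strip containing $\{-d/2\le\re s\le s_*\}$ in its interior, since the possible pole at $s_*$ is cancelled. So $r^{d/2}g(r)$ and $r^{-s_*}g(r)$ are Schwartz functions of $\log r$.

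Let $g_n(r)=g(r)\chi(n^{-1}\log r)$, where $\chi\in C_c^\infty(\R)$ equals $1$ near $0$. Then $g_n\to g$ in $L^2(r^{d-1}\ud r)$, and $\mathcal E[(g_n-g_m)Y]\to0$ by \eqref{e.yaf}. By \eqref{e.iso}, $U_\ell g_n$ converges in $\mathcal V$, and its limit is $U_\ell g=\varphi$.
\end{proof}

\section{Expansion at the origin}\label{s.o}

Since $|M_\ell|=1$ on the contour in \eqref{e.Phi}, the function $\Phi_\ell(s,r)$ is holomorphic in $s$ and continuous in $r$. It is $O(r^{-d/2})$ uniformly for $s$ in closed vertical strips of $\{\re s>-d/2\}$. Evaluating the residues in \eqref{e.E}, we get
\begin{equation}\label{e.Eexp}
E_\sigma(x,y)=\sum_\ell\ \sum_{0\le j<n_\ell(\sigma)}\phi_{\ell,\sigma,j}(|x|)\,Z_\ell(x',y')\,|y|^\sigma\log^j|y| .
\end{equation}
The coefficient with $j=n_\ell(\sigma)-1$ is a nonzero multiple of $\Phi_\ell(\sigma,\cdot)$. It does not vanish identically, by the uniqueness of the Mellin transform. Let
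\[
W(r):=r^{-\delta}\wedge r^{-d-\alpha}.
\]
Theorems~\ref{t.1} and~\ref{t.2} will follow from an exact formula for the heat kernel.

\begin{theorem}\label{t.exact}
Let $N>d+5$ and $N\notin\Sigma$. For all $x,y\in\Rdz$,
\begin{equation}\label{e.exact}
\tp(1,x,y)=\sum_{\sigma\in\Sigma,\ \sigma<N}E_\sigma(x,y)+\sum_\ell\frac{Z_\ell(x',y')}{2\pi i}\int_{(N)}M_\ell(s)\Phi_\ell(s,|x|)|y|^s\ud s .
\end{equation}
The last series and the integrals converge absolutely, and their total is $O(|y|^NW(|x|))$. Furthermore, for all $\ell$, $\sigma$ and $j$,
\begin{equation}\label{e.coef}
|\phi_{\ell,\sigma,j}(r)|\le C_\sigma W(r),\qquad r>0 .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1. The remainder.} By \eqref{e.hol} and Lemma~\ref{l.sig}(ii), there is $\ve\in(0,1)$ such that in the strip $-d-\alpha-\ve\le\re w\le-\delta+\ve$ the functions $M_\ell$, $\ell\ge1$, have no poles, while $M_0$ has only the simple pole $-\delta$ and at most a simple pole at $-d-\alpha$. For $s=N+i\xi$, the Gamma factor in \eqref{e.Phi} has no poles in this strip, and it is $O(e^{-b|\xi+\im w|})$ with some $b>0$.

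We move the contour in \eqref{e.Phi} to $\re w=c$, where $c=-\delta+\ve$ if $r\le1$, and $c=-d-\alpha-\ve$ if $r>1$. In both cases $r^c\le W(r)$. A residue appears only for $\ell=0$, and it is $O(W(r))$. By \eqref{e.gr}, and by compactness for small $\ell+|\eta|$, we have $|M_\ell(c+i\eta)|\lesssim(1+\ell+|\eta|)^{d/2+3}$. Therefore
\[
|\Phi_\ell(N+i\xi,r)|\lesssim W(r)\Big(1+\int_\R e^{-b|\xi+\eta|}(1+\ell+|\eta|)^{d/2+3}\ud\eta\Big)\lesssim W(r)(1+\ell+|\xi|)^{d/2+3}.
\]
Likewise, $|M_\ell(N+i\xi)|\lesssim(1+\ell+|\xi|)^{-N-d/2}$. It follows that
\[
\sum_\ell|Z_\ell(x',y')|\int_{(N)}\big|M_\ell(s)\Phi_\ell(s,|x|)|y|^s\big|\,|{\rm d}s|\lesssim|y|^NW(|x|)\sum_\ell(1+\ell)^{d+4-N}\lesssim|y|^NW(|x|).
\]
In particular, the right-hand side of \eqref{e.exact} is continuous on $\Rdz\times\Rdz$.

\emph{Step 2. The identity.} Let $g_1,g_2\in C_c^\infty(0,\infty)$ be real and let $Y$ have degree $\ell$. By Proposition~\ref{p.diag},
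\[
\int_\Rd\tP_1(g_1Y)\,g_2Y\ud x=\int_0^\infty e^{-r^\alpha}U_\ell g_1(r)\,U_\ell g_2(r)\,r^{d-1}\ud r .
\]
We insert \eqref{e.U}, with $c=c_1:=-d/2+\alpha/4$ for $g_1$ and $c=-d/2$ for $g_2$. Since
\[
\int_0^\infty e^{-r^\alpha}r^{s+w+d-1}\ud r=\frac1\alpha\Gamma\Big(\frac{s+w+d}\alpha\Big),\qquad\hat g(-d-s)=\int_0^\infty g(r)r^sr^{d-1}\ud r,
\]
Fubini's theorem gives
\[
\int_\Rd\tP_1(g_1Y)\,g_2Y\ud x=\frac1{2\pi i}\int_{(c_1)}M_\ell(s)\,\hat g_1(-d-s)\int_0^\infty\Phi_\ell(s,r)g_2(r)r^{d-1}\ud r\ud s .
\]
The integrand decreases rapidly in $\im s$. We move the contour to $\re s=N$, collect the residues, and apply Fubini's theorem again, using Step 1. We find that the two sides of \eqref{e.exact} have the same integral against $(g_2Y)(x)\,(g_1Y)(y)$. For distinct elements $Y_1,Y_2$ of the basis, both sides integrate to zero against $(g_2Y_2)(x)\,(g_1Y_1)(y)$. Being continuous, they are equal.

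\emph{Step 3. The coefficients.} For $1/2\le|y|\le1$, \eqref{e.hk} gives $\tp(1,x,y)\lesssim W(|x|)$. By Steps 1 and 2, $\sum_{\sigma<N}E_\sigma(x,y)=O(W(|x|))$ for such $y$. Integrating in $y'\in\Sp$ against $Z_\ell(x',y')$, we get
\[
\Big|\sum_{\sigma<N}\sum_j\phi_{\ell,\sigma,j}(r)\,\varrho^\sigma\log^j\varrho\Big|\lesssim W(r),\qquad\tfrac12\le\varrho\le1,
\]
for each of the finitely many $\ell$ involved. The functions $\varrho^\sigma\log^j\varrho$ are linearly independent on $[\frac12,1]$, and all norms on their finite-dimensional span are equivalent. As $N$ is arbitrarily large, \eqref{e.coef} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.2}]
By \eqref{e.sc} we may assume that $t=1$. The first term of the expansion is $E_{-\delta}(x,y)=c_0|\Sp|^{-1}\Phi_0(-\delta,|x|)h(y)$, and all the other terms of \eqref{e.exact} are $o(h(y))$ as $y\to0$. This proves the existence of \eqref{e.Psi} and formula \eqref{e.form}. Letting $y\to0$ in \eqref{e.hk} gives
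\begin{equation}\label{e.PsiW}
\Psi_1(x)\approx W(|x|).
\end{equation}
Choose $\ve>0$ with $\Sigma\cap(\theta-\delta,\theta-\delta+\ve]=\emptyset$, and use Theorem~\ref{t.exact} with $N>\theta-\delta+\ve$. For $|y|\le1$, the remainder and each $E_\sigma$ with $\theta-\delta<\sigma<N$ are $O(|y|^{\theta-\delta+\ve}W(|x|))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.1}]
The first assertion has just been proved. We claim that $\gamma-\delta$ is the second smallest element of $\Sigma$ and that it is not a multiple pole of any $M_\ell$.

If $\kappa=0$, then $\sigma_{\ell,k}=\ell+2k$. By \eqref{e.ord}, these are the only poles of $M_\ell$ and they are simple, so the claim holds.

Let $\kappa\ne0$. The least point of $\Sigma$ coming from $\ell\ge1$ is $\sigma_{1,0}$, a simple pole of $M_1$. For $\ell=0$, the first candidate in \eqref{e.ord} after $-\delta$ is $s_1:=(\alpha-\delta)\wedge\sigma_{0,1}$. If $\kappa>0$, then $s_1=\alpha-\delta<\alpha<\sigma_{0,1}$, so $n_0(s_1)=1$. If $\kappa<0$, then $s_1$ and $\alpha-\delta$ lie in $(\alpha,2\alpha)$, where the second count in \eqref{e.ord} is zero. So both are poles, and $s_1$ is simple unless $\alpha-\delta=\sigma_{0,1}$. Suppose that this equality holds. Since $\lambda_0(2)=0>\kappa$, we have $2<\sigma_{0,1}<2\alpha$, so $\alpha>1$. By Lemma~\ref{l.sig}(ii), $\sigma_{1,0}<1-\delta<s_1$, so $s_1$ is not the second element of $\Sigma$. The claim is proved.

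By \eqref{e.Eexp}, we now have $E_{\gamma-\delta}(x,y)=|y|^{\gamma-\delta}\sum_{\ell\le1}\phi_\ell(|x|)Z_\ell(x',y')$, where $\phi_0,\phi_1$ are $O(W)$ and not both zero. By \eqref{e.PsiW} and rotation invariance,
\[
\sup_{x\neq0}\frac{|E_{\gamma-\delta}(x,y)|}{\Psi_1(x)h(y)}=c\,|y|^\gamma
\]
with a constant $c\in(0,\infty)$. Theorem~\ref{t.2} with $\theta=\gamma$ shows that for $t=1$ the left-hand side of \eqref{e.rate} equals $c|y|^\gamma+O(|y|^{\gamma+\ve})$. Scaling completes the proof.
\end{proof}

\section{Behavior of solutions for large time}\label{s.l}

We put $\rho(x,0):=\Psi_1(x)/h(x)$. Then \eqref{e.hk} and, by dominated convergence, \eqref{e.inv} also hold for $y=0$. Since $\jb x\le\jb{x-y}\jb y$, we have $\sup_x\rho(x,y)\lesssim\jb y^{2\delta_+}$. Together with \eqref{e.inv} this gives
\begin{equation}\label{e.norm}
\|\rho(\cdot,y)\|_{L^q(h^2)}\lesssim\jb y^{2\delta_+/q'},\qquad y\in\Rd .
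\end{equation}
In particular, $\|\Psi_1\|_{q,h}<\infty$. We write $L:=t^{1/\alpha}$ and note that
\begin{equation}\label{e.nsc}
\|F(\cdot/L)\|_{q,h}=L^{\delta+(d-2\delta)/q}\|F\|_{q,h}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t.3}]
Let $\vartheta=\theta\vee(2\delta/q')$ and $D(y)=\|\tp(1,\cdot,y)-S_\theta(1,\cdot,y)\|_{q,h}/h(y)$. By Theorem~\ref{t.2}, $D(y)\lesssim|y|^{\theta+\ve}$ for $|y|\le1$. For $|y|>1$ we have $|S_\theta(1,x,y)|\lesssim\Psi_1(x)|y|^{\theta-\delta}$, by \eqref{e.coef} and because there is no logarithm at the exponent $\theta-\delta$. Using \eqref{e.norm}, we get $D(y)\lesssim|y|^\vartheta$ for $|y|>1$. By \eqref{e.sc}, \eqref{e.nsc} and Minkowski's inequality,
\[
t^{\frac{d-2\delta}{\alpha q'}+\frac\theta\alpha}\Big\|u(t,\cdot)-\int_\Rd S_\theta(t,\cdot,y)f(y)\ud y\Big\|_{q,h}\le\int_\Rd L^\theta D(y/L)\,|f(y)|h(y)\ud y .
\]
We have $L^\theta D(y/L)\lesssim\jb y^\vartheta$ for $L\ge1$, and $L^\theta D(y/L)\to0$ as $L\to\infty$. Dominated convergence applies.
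\end{proof}

We now prepare the proof of Theorem~\ref{t.4}, so let $\kappa>0$. By Lemma~\ref{l.sig}, $\sigma_{\ell,k}>\alpha$ for $k\ge1$, and $\sigma_{\ell,0}+\delta>\ell$ for $\ell\ge1$. Hence the only poles in $(-\delta,\alpha-\delta]$ are the simple pole $\alpha-\delta$ of $M_0$ and possibly the simple pole $\gamma_1-\delta$ of $M_1$. By Theorem~\ref{t.2},
\begin{equation}\label{e.near}
\rho(x,y)-\rho(x,0)=\phi(|x|)\,x'\cdot y'\,|y|^{\gamma_1}+O\big(|y|^\alpha\rho(x,0)\big),\qquad|y|\le1 .
\end{equation}
Here $\phi(r)$ is a nonzero multiple of $r^\delta\Phi_1(\sigma_{1,0},r)$, so $\phi\not\equiv0$ and $|\phi(|x|)|\lesssim\rho(x,0)$. If $\gamma_1\ge\alpha$, then the first term on the right is absorbed by the second, and \eqref{e.near} is still true.

\begin{lemma}\label{l.far}
Let $\kappa>0$. For every finite nonnegative measure $\nu$ on $\Rd$,
\[
\Big\|\int_\Rd\rho(\cdot,y)\,\nu({\rm d}y)\Big\|_{L^q(h^2)}+\nu(\Rd)\approx\big\|\big(\jb k^{2\delta/q'}\nu(Q_k)\big)_{k\in\mathbb Z^d}\big\|_{\ell^q}+\nu(\Rd).
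\]
\end{lemma}

\begin{proof}
We have $\int_{Q_j}h^2\approx\jb j^{-2\delta}$. By \eqref{e.hk}, the norm on the left is comparable to the $\ell^q$ norm of the sequence $\big(\sum_ka_{jk}\nu(Q_k)\big)_j$, where
\[
a_{jk}=\jb j^{\delta-2\delta/q}\jb k^\delta\jb{j-k}^{-d-\alpha}.
\]
The diagonal $a_{kk}=\jb k^{2\delta/q'}$ gives the lower bound. If $\frac12\le\jb j/\jb k\le2$, then $a_{jk}\lesssim\jb{j-k}^{-d-\alpha}\jb k^{2\delta/q'}$, and we apply Young's inequality. Otherwise $\jb{j-k}\gtrsim\jb j\vee\jb k$, so $a_{jk}\lesssim\jb j^{2\delta/q'-d-\alpha}$. This sequence belongs to $\ell^q$ because $2\delta<d$, so these terms contribute $O(\nu(\Rd))$.
\end{proof}

The lower bound in \eqref{e.two} rests on the following test function.

\begin{lemma}\label{l.test}
Let $\kappa>0$. There is $K$ such that for all $y\in\Rdz$,
\[
G(y):=\int_\Rd\big(\rho(x,y)-\rho(x,0)\big)(|x|\wedge K)^\alpha h^2(x)\ud x\ge\tfrac12(1\wedge|y|^\alpha).
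\]
\end{lemma}

\begin{proof}
Let $g(x)=|x|^{\alpha-\delta}$ and $\lambda=\lambda_0(\alpha-\delta)$. Then $Vg=\kappa h$, and $P_tg=g-\lambda\int_0^tP_rh\ud r$ by \eqref{e.pow}. We use \eqref{e.duh} twice, and \eqref{e.inv}, which also shows that all terms are finite:
\begin{align*}
\tP_1g&=P_1g+\kappa h-\lambda\int_0^1\int_0^{1-s}\tP_s(VP_rh)\ud r\ud s\\
&=P_1g+\kappa h-\lambda\int_0^1(\tP_sh-P_sh)\ud s=g+(\kappa-\lambda)h .
\end{align*}
Thus $\int\rho(x,y)|x|^\alpha h^2(x)\ud x=|y|^\alpha+\kappa-\lambda$. By dominated convergence this also holds for $y=0$. Hence $G(y)=|y|^\alpha-G_1(y)$, where
\[
G_1(y):=\int_{|x|>K}\big(\rho(x,y)-\rho(x,0)\big)(|x|^\alpha-K^\alpha)h^2(x)\ud x .
\]
Let $K\ge4$. The constants below do not depend on $K$.

If $|y|\le1$, then the first term of \eqref{e.near} integrates to zero, so
\[
G_1(y)\lesssim|y|^\alpha\int_{|x|>K}|x|^{-d-\delta}\ud x\lesssim K^{-\delta}|y|^\alpha .
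\]
If $1<|y|\le K/2$, then \eqref{e.hk} gives $G_1(y)\lesssim(|y|/K)^\delta\le K^{-(\alpha\wedge\delta)}|y|^\alpha$. If $|y|>K/2$, then $\rho(x,y)h^2(x)\approx1$ for $|x-y|<1$, so $G(y)\ge cK^\alpha-(\kappa-\lambda)$ with some $c>0$. It remains to take $K$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.4}]
Let $\mu$ be the image of the measure $fh\ud y$ under $y\mapsto y/L$. By \eqref{e.sc} and \eqref{e.nsc}, the left-hand side of \eqref{e.two} equals
\[
\mathfrak e:=\|v\|_{L^q(h^2)},\qquad v(x):=\int_\Rd\big(\rho(x,y)-\rho(x,0)\big)\mu({\rm d}y).
\]
We have $I_t=\int(1\wedge|y|^\alpha)|\mu|({\rm d}y)$ and $J_t=|B|$, where $B:=\int_{|y|\le1}|y|^{\gamma_1}y'\mu({\rm d}y)$. By \eqref{e.near},
\begin{equation}\label{e.dec}
v(x)=\phi(|x|)\,x'\cdot B+v_1(x)+v_2(x),\qquad|v_1(x)|\lesssim I_t\,\rho(x,0),\qquad v_2(x):=\int_{|y|>1}\rho(x,y)\mu({\rm d}y).
\end{equation}
Let $\nu$ be the restriction of $|\mu|$ to $\{|y|>1\}$. Note that $\nu(\Rd)\le I_t$, that $|\mu|(Q_k)\le2^\alpha I_t$ for $k\neq0$, and that only finitely many cubes $Q_k$ meet the unit ball. So Lemma~\ref{l.far} gives
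\begin{equation}\label{e.v2}
\|v_2\|_{L^q(h^2)}+I_t\lesssim T_t+I_t ,
\end{equation}
and the two sides are comparable if $f\ge0$. The upper bound in \eqref{e.two} follows from \eqref{e.dec}, \eqref{e.v2} and \eqref{e.norm}.

Now let $f\ge0$. By \eqref{e.inv}, $\int vh^2\ud x=0$. Lemma~\ref{l.test}, Fubini's theorem and H\"older's inequality yield
\[
\tfrac12I_t\le\int_\Rd G\ud\mu=-\int_{|x|<K}v(x)(K^\alpha-|x|^\alpha)h^2(x)\ud x\lesssim\mathfrak e .
\]
Next, fix a ball $\mathcal B$ centered at the origin on which $\phi(|\cdot|)\not\equiv0$. Since $\|v_2\|_{L^1(h^2)}=\nu(\Rd)\le I_t$, \eqref{e.dec} gives
\[
J_t\approx\int_{\mathcal B}|\phi(|x|)\,x'\cdot B|\,h^2(x)\ud x\lesssim\int_{\mathcal B}|v|h^2\ud x+I_t\lesssim\mathfrak e .
\]
Finally, by \eqref{e.v2} and \eqref{e.dec}, $T_t\lesssim\|v_2\|_{L^q(h^2)}+I_t\lesssim\mathfrak e+J_t+I_t\lesssim\mathfrak e$. This proves \eqref{e.two}. The criterion for \eqref{e.conv} follows, because $I_t\to0$ and $J_t\to0$ as $t\to\infty$ by dominated convergence.
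\end{proof}

The exponent $2\delta/q'$ in Theorem~\ref{t.3} cannot be lowered.

\begin{corollary}\label{c.false}
Let $\kappa>0$, $1<q\le\infty$ and $0\le b<2\delta/q'$. There is $f\ge0$ with $\int fh\jb y^b\ud y<\infty$ and $\|u(t,\cdot)-A\Psi_t\|_{q,h}=\infty$ for every $t>0$. In particular, if $q>2$, then \eqref{e.conv} fails for some $f\in L^1(1\vee h)$.
\end{corollary}

\begin{proof}
Let $|x_n|=2^{n^2}$ and $f=\sum_{n\ge1}2^{-n}|x_n|^{\delta-b}\mathbf 1_{B(x_n,1)}$. For fixed $t$ and large $n$, the ball $B(x_n,1)$ meets a bounded number of the cubes $t^{1/\alpha}Q_k$, and $|k|$ is comparable to $t^{-1/\alpha}|x_n|$ for them. Hence $T_t\ge c_t2^{-n}|x_n|^{2\delta/q'-b}$, which tends to infinity with $n$. For $q>2$ we may take $b=\delta$, and $h\jb y^\delta\approx1\vee h$.
\end{proof}

\begin{remark}
The discrepancy with \cite[Theorem 1.2]{BJKP} comes from the proof of the hypercontractivity estimate \cite[Theorem 4.6]{BJKP}. The rearrangement inequality used there requires $h^{2-q}$ to be radially nonincreasing, which for $\delta>0$ means $q\le2$.
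\end{remark}

\begin{remark}\label{r.neg}
For $\kappa<0$ the lower bound in \eqref{e.two} is false. Indeed, take $f=\Psi_1$. Then $A=1$, and $u(t,\cdot)=\Psi_{t+1}$ by the Chapman--Kolmogorov equation and dominated convergence. By \eqref{e.form} and \eqref{e.Phi}, $\partial_t\Psi_t(x)$ at $t=1$ is a multiple of $\Phi_0(\alpha-\delta,|x|)$. We saw in the proof of Theorem~\ref{t.1} that $\alpha-\delta$ is a pole of $M_0$, so \eqref{e.coef} and scaling give $|\partial_t\Psi_t|\lesssim\Psi_t/t$. Thus the left-hand side of \eqref{e.two} is $O(1/t)$ as $t\to\infty$. On the other hand, $I_t\gtrsim t^{-1-\delta/\alpha}$ by \eqref{e.PsiW}, and $\delta<0$.
\end{remark}

\section{The moments of the self-similar solution}\label{s.m}

Formula \eqref{e.form} determines all power moments of $\Psi_t$.

\begin{corollary}
For all $\kappa\le\kappa^*$, $t>0$ and $\delta-d<\beta<\alpha$,
\begin{equation}\label{e.mom}
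\int_\Rd\Psi_t(x)|x|^\beta\ud x=\frac{c_0}\alpha\,\frac{\Gamma(-(\beta+\delta)/\alpha)}{M_0(\beta)}\;t^{(\beta+\delta)/\alpha},
\end{equation}
where removable singularities are filled in by continuity. If $\kappa<\kappa^*$, then
\begin{equation}\label{e.pot}
\int_0^\infty\Psi_t(x)\ud t=\frac{|x|^{\delta+\alpha-d}}{|\Sp|\,|\lambda_0'(-\delta)|},\qquad x\neq0 .
\end{equation}
\end{corollary}

\begin{proof}
By scaling we may let $t=1$. By \eqref{e.PsiW}, the integral in \eqref{e.mom} is holomorphic for $\delta-d<\re\beta<\alpha$. For $\re\beta=-d/2$, \eqref{e.mom} follows from \eqref{e.form}, Mellin inversion at $w=-d-\beta$, and \eqref{e.fe}. Analytic continuation gives the whole range.

If $\kappa<\kappa^*$, then $-\delta-\alpha>\delta-d$, and $c_0=M_0(-\delta-\alpha)/|\lambda_0'(-\delta)|$ by \eqref{e.fe}. The substitution $r=t^{-1/\alpha}|x|$ shows that
\[
\int_0^\infty\Psi_t(x)\ud t=\frac{\alpha|x|^{\delta+\alpha-d}}{|\Sp|}\int_\Rd\Psi_1(z)|z|^{-\delta-\alpha}\ud z ,
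\]
and \eqref{e.pot} follows from \eqref{e.mom}.
\end{proof}

For $0\le\kappa<\kappa^*$, \eqref{e.pot} is the formula obtained by a different method in \cite[Section 6]{BJKP}.

\begin{thebibliography}{99}

\bibitem{BGJP} K. Bogdan, T. Grzywny, T. Jakubowski, D. Pilarczyk, \emph{Fractional Laplacian with Hardy potential}, Comm. Partial Differential Equations 44 (2019), 20--50.

\bibitem{BJKP} K. Bogdan, T. Jakubowski, P. Kim, D. Pilarczyk, \emph{Self-similar solution for Hardy operator}, J. Funct. Anal. 285 (2023). Statements are quoted from arXiv:2203.02039.

\bibitem{BJM} K. Bogdan, T. Jakubowski, K. Merz, \emph{Hardy perturbations of subordinated Bessel heat kernels}, arXiv:2409.02853.

\bibitem{BKLP} K. Bogdan, P. Knosalla, \L. Le\.zaj, D. Pilarczyk, \emph{Self-similar solution for fractional Laplacian in cones}, arXiv:2307.01825.

\bibitem{CKSV} S. Cho, P. Kim, R. Song, Z. Vondra\v cek, \emph{Factorization and estimates of Dirichlet heat kernels for non-local operators with critical killings}, J. Math. Pures Appl. 143 (2020), 208--256.

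\bibitem{IKM} K. Ishige, T. Kawakami, H. Michihisa, \emph{Asymptotic expansions of solutions of fractional diffusion equations}, SIAM J. Math. Anal. 49 (2017), 2167--2190.

\bibitem{JW} T. Jakubowski, J. Wang, \emph{Heat kernel estimates of fractional Schr\"odinger operators with negative Hardy potential}, Potential Anal. 53 (2020), 997--1024; arXiv:1809.02425.

\bibitem{K} V. A. Kondrat'ev, \emph{Boundary value problems for elliptic equations in domains with conical or angular points}, Trudy Moskov. Mat. Obshch. 16 (1967), 209--292.

\bibitem{KK} A. Kuznetsov, M. Kwa\'snicki, \emph{Spectral analysis of stable processes on the positive half-line}, Electron. J. Probab. 23 (2018).

\bibitem{KKP} A. Kuznetsov, A. E. Kyprianou, J. C. Pardo, \emph{Meromorphic L\'evy processes and their fluctuation identities}, Ann. Appl. Probab. 22 (2012), 1101--1135.

\bibitem{Me} K. Merz, \emph{A H\"ormander spectral multiplier theorem for fractional Hardy operators}, arXiv:2610.31532.

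\bibitem{O} R. Ordean, \emph{$L^p$-asymptotic profiles for the heat equation with a Hardy potential}, arXiv:2607.07171.

\bibitem{PSa} P. Patie, R. Sarkar, \emph{Weak similarity orbit of (log)-self-similar Markov semigroups on the Euclidean space}, arXiv:2301.06656.

\bibitem{PS} P. Patie, M. Savov, \emph{Bernstein-gamma functions and exponential functionals of L\'evy processes}, Electron. J. Probab. 23 (2018).

\bibitem{P} D. Pilarczyk, \emph{Self-similar asymptotics of solutions to heat equation with inverse square potential}, J. Evol. Equ. 13 (2013), 69--87.

\bibitem{V} J. L. V\'azquez, \emph{Asymptotic behaviour for the fractional heat equation in the Euclidean space}, Complex Var. Elliptic Equ. 63 (2018), 1216--1231.

\bibitem{VZ} J. L. V\'azquez, E. Zuazua, \emph{The Hardy inequality and the asymptotic behaviour of the heat equation with an inverse-square potential}, J. Funct. Anal. 173 (2000), 103--153.

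\bibitem{XYZ} Y. Xiong, X. Yao, J. Zhang, \emph{Intertwining operators for relativistic Hardy operators and applications}, arXiv:2611.37070.

\bibitem{Y} D. Yafaev, \emph{Sharp constants in the Hardy--Rellich inequalities}, J. Funct. Anal. 168 (1999), 121--144.

\end{thebibliography}

\end{document}
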